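\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Bonet--Seara theorem\\ on the regularized visible fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonet and Seara found the asymptotics of the transition map past a visible fold of a planar Filippov system under Sotomayor--Teixeira regularization. The known proofs construct a slow manifold and continue it through the fold by matched asymptotics or by blow-up. We give an elementary proof. The horizontal distance from an orbit to one special curve satisfies a scalar equation whose damping does not degenerate at the fold. One exponential barrier for this distance gives the theorem, for every order of smoothness of the regularization and directly for a general fold.
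\end{abstract}

\section{The theorem}

Let $X^\pm=(X_1^\pm,X_2^\pm)$ be $C^2$ vector fields near the origin of $\mathbb R^2$ with
\[
X_2^+(0)=0,\qquad a:=\partial_xX_2^+(0)>0,\qquad b:=X_2^-(0)>0,\qquad c:=X_1^+(0)>0 .
\]
The Filippov system equal to $X^\pm$ in $\pm y>0$ then has a visible fold at the origin. Its Sotomayor--Teixeira regularization \cite{ST} is
\begin{equation}\label{Z}
Z_\eps=X^++\psi\,(X^--X^+),\qquad \psi=\tfrac12\bigl(1-\varphi(y/\eps)\bigr).
\end{equation}
Here $\varphi$ is Lipschitz and nondecreasing, $\varphi(v)=\pm1$ for $\pm v\ge1$, and
\begin{equation}\label{phi}
\varphi(1-s)=1-2\kappa s^p+O(s^{p+1})\qquad(s\downarrow0)
\end{equation}
for an integer $p\ge1$ and some $\kappa>0$. This covers both cases of \cite{BS}. The piecewise linear function has $p=1$ and $\kappa=1/2$. For the $C^{p-1}$ functions, $p\ge2$, \eqref{phi} is the expansion used in \cite[\S\S3.3--3.4]{BS}, with $2\kappa=(-1)^{p+1}\varphi^{(p)}(1^-)/p!$. Throughout,
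\[
A=a/c,\qquad B=b\kappa/c,\qquad \mu=\eps^{1/(2p-1)} .
\]

\paragraph{The constants $\alpha^\pm$ and $\beta^\pm$.}
The slope of $X^+$ is $f=X_2^+/X_1^+=Ax+O(x^2+|y|)$. We work in a neighbourhood of the origin where $X_1^+>0$ and $f_x+ff_y>0$, so that the orbits of $X^+$ are strictly convex graphs over $x$. Fix $y_0>0$ so small that the orbit through the origin meets $y=y_0$ in this neighbourhood at two points, with abscissae $x_0^-<0<x_0^+$.

For $(x,y)$ near the origin, let $H^\pm(x,y)$ be the abscissa near $x_0^\pm$ at which the $X^+$-orbit of $(x,y)$ meets $y=y_0$. By transversality $H^\pm$ is $C^2$. Put
\[
\alpha^\pm=H^\pm_y(0,0),\qquad \beta^\pm=-A\alpha^\pm/2 .
\]
The maps $H^\pm(0,\cdot)$ are transition maps between transversals, so $\alpha^\pm\neq0$. Since orbits do not cross, $\alpha^+<0<\alpha^-$, and so $\beta^-<0<\beta^+$. As $H^\pm$ is constant on orbits, $H^\pm_x=-fH^\pm_y=2\beta^\pm x+O(x^2+|y|)$. Integrating from $(0,y)$ gives
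\begin{equation}\label{H}
H^\pm(x,y)=x_0^\pm+\alpha^\pm y+\beta^\pm x^2+O(y^2+|xy|+|x|^3).
\end{equation}
Thus $\alpha^\pm,\beta^\pm$ are the constants of \cite{BS}.

\medskip
For $x$ near $x_0^-$, let $(P_\eps(x),y_0)$ be the first return of the $Z_\eps$-orbit of $(x,y_0)$ to the line $y=y_0$.

\begin{theorem}\label{main}
There are $L^-<x_0^-$ and $K_0,\eps_0>0$ such that, for $0<\eps<\eps_0$, the map $P_\eps$ is defined on
\[
I_\eps=\bigl[\,L^-,\ x_0^-+\alpha^-\eps-K_0\,\eps^{\frac{2p}{2p-1}}\log^2\eps\,\bigr]
\]
and satisfies, uniformly on this interval,
\begin{align}
P_\eps(x)&=x_0^++\alpha^+\eps+O(\eps^2) &&\text{if } p=1,\label{P1}\\
P_\eps(x)&=x_0^++\alpha^+\eps+\beta^+\eta(0)^2\,\eps^{\frac{2p}{2p-1}}+O\bigl(\eps^{\frac{2p+1}{2p-1}}\bigr) &&\text{if } p\ge2.\label{Pp}
\end{align}
In \eqref{Pp}, $\eta$ is the unique solution on $(-\infty,0]$ of
\begin{equation}\label{eta}
\frac{d\eta}{du}=\frac1{A\eta+B|u|^p}
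\end{equation}
such that $A\eta(u)+B|u|^p\to0$ as $u\to-\infty$.
\end{theorem}

This contains the main theorem of Bonet and Seara \cite[Theorem 2.2]{BS}. The two statements differ in three places.

\begin{itemize}
\item \emph{The interval.} For fixed $0<\lambda<p/(2p-1)$, their interval is $[L^-,\alpha(\eps)]$ with
\[
\alpha(\eps)=x_0^-+\alpha^-\eps+\beta^-\eps^{2\lambda}+O(\eps^{1+\lambda}).
\]
It lies in $I_\eps$ for small $\eps$, because $\beta^-<0$ and both $\eps^{1+\lambda}$ and $\eps^{2p/(2p-1)}\log^2\eps$ are $o(\eps^{2\lambda})$.

\item \emph{The equation.} They write the equation for $\eta$ in the normalization $a=2$, $b=c=1$. In that case \eqref{eta} is exactly their equation $\eta'=2/\bigl(4\eta-\varphi^{(p)}(1^-)u^p/p!\bigr)$, with the same condition at $-\infty$.

\item \emph{The remainder.} For $p\ge2$ theirs is printed as $O\bigl(\eps^{(3p-1)/(2p-1)},\eps^{p(p+1)/(2p-1)^2}\bigr)$. The second exponent is less than $1$, so \eqref{Pp} implies the printed formula for all $a,b,c$. That exponent appears to be a slip. The exponent in \eqref{Pp} is the one their estimates lead to, and Proposition~\ref{sharp} shows that it is optimal.
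\end{itemize}

\section{Earlier proofs, and what is new}

The proof in \cite{BS} follows the method of Mishchenko and Rozov \cite{MR}. It starts from Fenichel's slow manifold and continues it through an outer and an inner isolating block, which are built from formal expansions and then matched. A third block and a Gronwall argument show that the manifold attracts orbits starting near the fold. The solution $\eta$ comes from a centre manifold at infinity. The cases $p=1$, $p=2$, $p\ge3$ and the general fold are treated in turn.

The simplest earlier treatments I know use blow-up in the form developed by Krupa and Szmolyan \cite{KS}. Kristiansen and Hogan \cite{KH} recovered the passage through the fold in this way. Novaes and Rond\'on \cite{NR} used Fenichel theory and blow-up to treat visible tangencies of any even multiplicity, and showed that the image of the transition map is exponentially small. Kristiansen treated transition functions that reach their limits only at infinity \cite{K17,K20}. For those with algebraic tails, \cite{K20} describes the map on a full neighbourhood of the grazing orbit. All these arguments construct an invariant manifold and continue it past a point where normal hyperbolicity is lost.

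The new contribution here is the proof. In rescaled coordinates $(t,u)$, we follow the \emph{horizontal} distance $D=t-\eta(u)$ from an arbitrary orbit to the curve $t=\eta(u)$. It satisfies the exact equation
\[
\frac{dD}{dt}=-\eta'(u)\,(AD+r),
\]
where $r$ collects the higher-order terms. The coefficient $\eta'$ is bounded below by a positive constant on all of $(-\infty,0]$. There is therefore no need to separate an outer from an inner region, and the single barrier $|D|<K\mu e^{-\gamma t}$ gives both the attraction and the exit point.

The proof uses no invariant manifold theorem, normal form, formal expansion, matching or blow-up chart. It needs only Taylor's formula and the basic theory of ordinary differential equations. It works in the given coordinates for $C^2$ fields, and replaces the power loss in the interval of \cite{BS} by a logarithm.

The scaling and the special solution $\eta$ are taken from \cite{BS}, and for $p=2$ go back to \cite{MR}. The exit estimate in Proposition~\ref{pass} appears, for a smaller set of entry points, in \cite{BS,NR}. Barrier arguments for scalar equations are classical; see \cite{HW}. No result of these works is assumed below.

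\section{Proof of Theorem \ref{main}}

\subsection{The special solution}

\begin{lemma}\label{special}
Equation \eqref{eta} has a solution on $(-\infty,0]$ for which $q(u):=A\eta(u)+B|u|^p$ satisfies $0<q\le M$ for some constant $M$. For $p\ge2$ this solution has $q(-\infty)=0$, and it is the only solution with that limit.
\end{lemma}

\begin{proof}
For $q\ne0$, equation \eqref{eta} is equivalent to each of
\begin{equation}\label{q}
q'=\frac Aq-pB|u|^{p-1},\qquad\qquad (q^2)'=2A-2pB|u|^{p-1}q .
\end{equation}
If $p=1$, take $q\equiv A/B$.

Let $p\ge2$. The nullcline $g(u)=A/(pB|u|^{p-1})$, $u<0$, has $g'>0$ and $g(-\infty)=0$. Let $q_n$ be the solution with $q_n(-n)=g(-n)$. It exists and is positive on $[-n,0]$, since $(q^2)'\le 2A$ for $q>0$, and $q'>0$ for small $q>0$. It satisfies $q_n\le g$, since $q'=0<g'$ on the nullcline.

The right side of the first equation in \eqref{q} decreases in $q>0$. Hence the distance between two positive solutions is nonincreasing in $u$, and $|q_m-q_n|\le g(-n)$ on $[-n,0]$ for $m>n$. So $q_n$ converges locally uniformly on $(-\infty,0]$ to a continuous function $q$, with $0\le q\le g$ for $u<0$. In particular $q(-\infty)=0$ and $q$ is bounded. The second equation in \eqref{q} passes to the limit in integrated form. At a zero of $q$ it would give $(q^2)'=2A>0$, making $q^2$ negative just to the left. Thus $q>0$.

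Any solution with $q(-\infty)=0$ has $\eta(-\infty)=-\infty$. Its derivative $\eta'=1/q$ has constant sign, so it is positive. The distance between two such functions $q$ is nonincreasing and tends to $0$ at $-\infty$, so it vanishes.
\end{proof}

Since $\eta'=1/q>0$, we have $\eta\le\eta_0:=\eta(0)=q(0)/A$, and $\eta_0>0$.

\subsection{The passage through the strip}

By the implicit function theorem there is $x_\eps=O(\eps)$ with $X_2^+(x_\eps,\eps)=0$. Put
\[
\gamma=\frac A{4M},\qquad \ell=\frac2\gamma\,\mu^p\log\frac1\mu .
\]

\begin{proposition}\label{pass}
Fix a sufficiently small $L>0$. For small $\eps$ and all $\xi_0\in[-L,-\ell]$, the $Z_\eps$-orbit of $(x_\eps+\xi_0,\eps)$ enters $y<\eps$ and first returns to $y=\eps$ at a point $(x_\eps+\xi_1,\eps)$ with
\[
\xi_1=\eta_0\mu^p+O(\mu^{p+1}),
\]
uniformly in $\xi_0$.
\end{proposition}

\begin{proof}
Write $L=\sigma^{p+1}$ and let $\eps\le L$. The constants below depend only on $X^\pm$ and $\varphi$, and not on $\sigma$, $\eps$ or $\xi_0$.

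\medskip\noindent\emph{Step 1: the orbit is a graph.}
Put $\xi=x-x_\eps$ and $s=1-y/\eps$, and consider the rectangle
\[
Q=\{|\xi|\le L,\ 0\le s\le\sigma\},\qquad\text{on which}\quad \rho:=|\xi|+s+\eps\le3\sigma .
\]
In $Q$ we have
\[
X_2^+=\xi\bigl(a+O(\rho)\bigr)+O(\eps s),\qquad X_2^--X_2^+=b+O(\rho),\qquad \psi=s^p\bigl(\kappa+O(\rho)\bigr).
\]
By \eqref{Z}, for small $\sigma$ we get $\dot x=c+O(\rho)\ge c/2$ and
\begin{equation}\label{slope}
\frac{dy}{dx}=A\xi+Bs^p+O\bigl(\rho\,(|\xi|+s^p)+\eps s\bigr).
\end{equation}
On the bottom side $s=\sigma$ the slope is $B\sigma^p+O(\sigma^{p+1})>0$. On the top side $s=0$ it has the sign of $\xi$. So the orbit enters $Q$ and moves to the right in $Q$ until it reaches either the right side, or the top side at a point with $\xi\ge0$. We consider only this arc.

\medskip\noindent\emph{Step 2: the horizontal distance.}
Set $\xi=\mu^pt$ and $s=-\mu u$, so that $u\le0$ and $dy/dx=\mu^p\,du/dt$. Then \eqref{slope} becomes
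\begin{equation}\label{u}
\frac{du}{dt}=At+B|u|^p+r,\qquad |r|\le C\rho N,\qquad N:=1+|t|+|u|^p .
\end{equation}
Let $D=t-\eta(u)$. By the definition of $q$,
\begin{equation}\label{id}
At+B|u|^p=q(u)+AD .
\end{equation}
Since $\eta'=1/q$, it follows that
\begin{equation}\label{D}
\frac{dD}{dt}=1-\frac{q(u)+AD+r}{q(u)}=-\frac{AD+r}{q(u)} .
\end{equation}

To estimate $r$, note that $N=O(1+|t|+|D|)$ by \eqref{id} and $q\le M$. Also $\rho=\mu^p|t|+\mu|u|+\eps\le2\mu N$. Where $|D|\ge1+|t|$, the bound $\rho\le3\sigma$ gives $r=O(\sigma|D|)$. Elsewhere, the bound $\rho\le2\mu N$ gives $r=O(\mu(1+t^2))$. So, for small $\sigma$,
\begin{equation}\label{r}
|r|\le\tfrac12A|D|+C_1\mu(1+t^2).
\end{equation}

\medskip\noindent\emph{Step 3: the barrier.}
Let $T=\eta_0+1$. Choose $K\ge1$ with $C_1(1+t^2)<\frac14AKe^{-\gamma t}$ for all $t\le T$. We claim that on the arc, as long as $t\le T$,
\begin{equation}\label{barrier}
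|D(t)|<\delta(t):=K\mu e^{-\gamma t}.
\end{equation}
The arc starts at $t_0=\xi_0/\mu^p\le-\frac2\gamma\log\frac1\mu$. For small $\eps$ the number $|t_0|$ is large, so
\[
|D(t_0)|=|t_0|+\eta_0<e^{\gamma|t_0|/2}\le\mu e^{\gamma|t_0|}\le\delta(t_0).
\]
At a first point where $|D|=\delta$, \eqref{r} would give $|r|<\frac34A\delta$. Then \eqref{D} would give
\[
\frac{d|D|}{dt}\le-\frac{A\delta-|r|}{q(u)}<-\frac{A}{4M}\,\delta=\frac{d\delta}{dt},
\]
which is impossible at a first contact from below. This proves \eqref{barrier}.

For small $\eps$ the arc cannot reach $t=T$, where we would have $D\ge T-\eta_0=1>\delta(T)$. As $\mu^pT<L$, it ends on the top side $u=0$, at some $t_1\in[0,T)$. There
\[
|t_1-\eta_0|=|D(t_1)|<K\mu ,
\]
and $\xi_1=\mu^pt_1$.
\end{proof}

\subsection{Conclusion}

Take $L$ so small that Proposition~\ref{pass} applies, $H^\pm$ are defined near $[-L,L]\times\{0\}$, and $H^-(-L,0)<x_0^-$. The last condition is possible by \eqref{H}, as $\beta^-<0$. Fix $L^-$ strictly between $H^-(-L,0)$ and $x_0^-$. For small $\eps$ we have $H^-(x_\eps-L,\eps)<L^-$. Since $\eps=o(\ell)$, \eqref{H} also gives
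\[
H^-(x_\eps-\ell,\eps)=x_0^-+\alpha^-\eps+(\beta^-+o(1))\,\ell^2,
\]
and $\ell^2$ is a constant multiple of $\eps^{2p/(2p-1)}\log^2\eps$. Hence, for a suitable $K_0$, the intermediate value theorem shows that every $x\in I_\eps$ equals $H^-(x_\eps+\xi_0,\eps)$ for some $\xi_0\in[-L,-\ell]$.

Let $\xi_1>0$ be given by Proposition~\ref{pass}, and put $x_1=x_\eps+\xi_1$. The $X^+$-orbits are convex, with negative slope at $(x_\eps+\xi_0,\eps)$ and positive slope at $(x_1,\eps)$. So the arc arriving at the first point and the arc leaving the second lie in $y\ge\eps$, where $Z_\eps=X^+$. Therefore
\[
P_\eps(x)=H^+(x_1,\eps).
\]

If $p=1$, then $x_1=O(\eps)$, and \eqref{H} gives \eqref{P1}. If $p\ge2$, then $\eps=\mu^{2p-1}\le\mu^{p+1}$, so $x_1=\eta_0\mu^p+O(\mu^{p+1})$. Now \eqref{H} gives
\[
P_\eps(x)=x_0^++\alpha^+\eps+\beta^+\eta_0^2\mu^{2p}+O(\mu^{2p+1}),
\]
which is \eqref{Pp}. Theorem~\ref{main} is proved.\qed

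\section{Two complements}

Neither result in this section is needed for Theorem~\ref{main}. The letters $k$ and $C$ denote positive constants that may change from line to line.

\begin{proposition}\label{sharp}
For every $p\ge2$, the exponent of the remainder in \eqref{Pp} cannot be increased.
\end{proposition}

\begin{proof}
Take $X^+=(1,2x)$, $X^-=(0,1)$, and $\varphi(1-s)=1-2s^p-2s^{p+1}$ for small $s\ge0$. Then $x_\eps=0$, $A=2$, $B=1$, and
\[
\frac{dy}{dx}=2x+\frac{\psi}{1-\psi}\ge2x+s^p+s^{p+1}.
\]
Thus $r\ge\mu|u|^{p+1}\ge0$. Since $D(t_0)<0$, variation of constants in \eqref{D} gives
\[
t_1-\eta_0=D(t_1)\le-\int_0^{\eta_0/2}\frac{r}{q}\,\exp\Bigl(-\int_t^{t_1}\frac Aq\Bigr)\,dt .
\]
On $[0,t_1]$ we have $\eta(u)=t+O(\mu)$ by \eqref{barrier}. So $u$ stays in a fixed compact set, on which $k\le q\le M$. For the same reason $|u|\ge k$ when $0\le t\le\eta_0/2$. Hence $0\le t_1\le\eta_0-k\mu$. Finally,
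\[
P_\eps(x)=\bigl(y_0-\eps+\mu^{2p}t_1^2\bigr)^{1/2}=x_0^++\alpha^+\eps+\beta^+\mu^{2p}t_1^2+O(\eps^2),
\]
and $\eps^2=o(\mu^{2p+1})$. So the remainder in \eqref{Pp} has absolute value at least $k\mu^{2p+1}$.
\end{proof}

The invariant manifold proofs also yield exponential contraction. It follows from \eqref{u} as well, with the same power of $\eps$ as in \cite[Theorem A]{NR}.

\begin{proposition}
Suppose in addition that $\varphi$ is $C^1$ on a closed left neighbourhood of $1$, with $\varphi'(1-s)\ge ks^{p-1}$ there, as holds for the functions of \cite{BS}. Then $L^-$ can be chosen so that, for $0<\lambda<p/(2p-1)$ and small $\eps$,
\[
|P_\eps'(x)|\le C\exp\bigl(-k\,\eps^{\lambda(2p-1)/p-1}\bigr)\qquad\text{on }[L^-,\alpha(\eps)].
\]
\end{proposition}

\begin{proof}
Let $F$ be the slope of $Z_\eps$. It is continuous, and $C^1$ on each side of the line $y=\eps$, which the orbit crosses transversally. The variational equation of $dy/dx=F$ gives
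\[
P_\eps'(x)=\frac{F(x,y_0)}{F(P_\eps(x),y_0)}\,\exp\int F_y\,dx ,
\]
with the integral taken along the orbit. The quotient is bounded, and $F_y=O(1)$ in $y>\eps$. In $Q$, the derivative of the slope with respect to $\psi$ is $\det(X^+,X^-)/\dot x^2=b/c+O(\rho)$. So for small $\sigma$ we have $F_y\le C-ks^{p-1}/\eps$ in $Q$. Since $s^{p-1}\,dx/\eps=|u|^{p-1}\,dt$,
\[
|P_\eps'(x)|\le C\exp\Bigl(-k\int_{t_0}^{t_1}|u|^{p-1}\,dt\Bigr).
\]

Put $\tau=|t_0|$, which is large, and $w=(A\tau/(16B))^{1/p}$. For small $\sigma$ and $-\tau\le t\le-\tau/2$, \eqref{u} gives $du/dt\le-A\tau/4+2B|u|^p$. This is at most $-A\tau/8$ whenever $|u|\le w$. So $u$ reaches $-w$ within a $t$-interval of length at most $8w/(A\tau)=O(1)$, and then satisfies $u\le-w$ until $t=-\tau/2$. The integral is therefore at least
\[
\tfrac14\tau w^{p-1}=k\tau^{(2p-1)/p}=k|\xi_0|^{(2p-1)/p}/\eps .
\]
Finally, $x\le\alpha(\eps)$ implies $|\xi_0|\ge\eps^\lambda/2$ by \eqref{H}.
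\end{proof}

\end{document}
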